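# Exact Criterion and Rigorous Bounds for Separation Wavenumber of Vibrating Plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wavenumber separating weakly and strongly nonlinear waves in an elastic plate is studied without a closure or a weakly nonlinear expansion. In any statistically steady state, the linear and nonlinear forces on an inertial-range mode balance exactly when the root-mean-square frequency of its velocity is $\sqrt2$ times the linear frequency. This fixes the free parameter in the estimate of Yokoyama and Takaoka. For forced states, the strongly nonlinear range is bounded in terms of flatness factors. For the equilibrium state of the full Föppl–von Kármán equation, we prove that the balance wavenumber is unique and bound it from both sides. We also prove that the kinetic and bending spectra separate on the same scale, and we obtain a logarithmic correction to the earlier estimate. The error bounds hold for an infinite plate and are independent of the spectral cutoff.

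## I. Introduction

Weak and strong wave turbulence often occupy adjacent ranges of wavenumbers. Their boundary is usually located by comparing a linear and a nonlinear time scale [1]. This comparison is uncontrolled, because the nonlinear time scale is taken from a weakly nonlinear expansion at the place where the expansion fails.

The thin elastic plate is a standard system for this question. Its weak turbulence spectrum is the Rayleigh–Jeans spectrum with a logarithmic correction [2], and a strongly nonlinear range appears at small wavenumbers under strong forcing [3,4]. Yokoyama and Takaoka [5] estimated the boundary as

$$
k_{\mathrm c}=\frac{k_*}{\sqrt{\epsilon(\epsilon+2)}},\qquad
k_*=\frac{6(1-\sigma^2)}{h^2}\sqrt{\frac{3C}{E}}, \tag{1}
$$

where $E$, $\sigma$, and $h$ are the Young's modulus, Poisson ratio, and thickness. Their derivation has three inputs. All interactions except the self-nonlinear ones are dropped. The bending energy spectrum is assumed to be $\mathcal V(k)=Ck$. The relative frequency shift $\epsilon$ at the boundary is taken from simulations to lie between $10^{-1}$ and $1$, which gives $0.577k_*<k_{\mathrm c}<2.19k_*$.

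Later studies examined the decomposition of the energy [6], intermittency [7], the perturbative renormalization of the frequency [8], the limit without bending [9], and a direct-interaction closure [10]. An exact law is known for the energy flux [11], but it does not locate the boundary. Spectra connecting weak and strong turbulence have been derived for models with many components and strongly local interactions [12].

The scale $k_*$ is also known in the theory of thermalized membranes, where the first perturbative correction to the bending rigidity is $k_*^2/k^2$ [13–15]. Smaller wavenumbers have been treated there by self-consistent and renormalization-group approximations [13–16]. To our knowledge, no bound on the error in the crossover has been obtained in either field.

In this paper, all the interactions are retained. First, we derive an exact balance criterion for arbitrary steady states, which selects $\epsilon=\sqrt2-1$. Next, we bound the strongly nonlinear range of forced states from above. Then, for the equilibrium state, we remove all three inputs of Eq. (1). The balance wavenumber is proved to lie inside the empirical interval of Ref. [5] for cutoffs from $10k_*$ to $10^6k_*$, and to remain comparable with $k_*$ for all larger cutoffs. Finally, we prove that the spectra separate on this scale, and we derive the next term of Eq. (1). The two-sided results are proved for equilibrium only.

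## II. Formulation of Elastic Waves

### A. Fourier representation

The plate is periodic with period $L$. Its displacement $\zeta=\sum_{\mathbf k}\zeta_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$ contains the modes $0<k=|\mathbf k|\le\Lambda$, as in an alias-free spectral simulation. We write

$$
v=\dot\zeta,\qquad D=\frac{Eh^2}{12(1-\sigma^2)},\qquad \rho\omega_{\mathbf k}^2=Dk^4,
$$

where $\rho$ is the density. Then $k_*^2=3EC/(4D^2)$.

Let $\{a,b\}=a_{xx}b_{yy}+a_{yy}b_{xx}-2a_{xy}b_{xy}$ and $J=\{\zeta,\zeta\}/2$. The Föppl–von Kármán energy per unit volume is

$$
H=\frac\rho2\sum_{\mathbf k}\left(|v_{\mathbf k}|^2+\omega_{\mathbf k}^2|\zeta_{\mathbf k}|^2\right)+U,\qquad
U=\frac E2\sum_{\mathbf q\ne0}\frac{|J_{\mathbf q}|^2}{q^4}, \tag{2}
$$

where $J_{\mathbf q}=\frac12\sum_{\mathbf k+\mathbf p=\mathbf q}|\mathbf k\times\mathbf p|^2\zeta_{\mathbf k}\zeta_{\mathbf p}$. A mode is called *inertial* if no forcing or damping acts on it. It then obeys

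$$
\rho\dot v_{\mathbf k}=\mathcal B_{\mathbf k}+\mathcal N_{\mathbf k},\qquad
\mathcal B_{\mathbf k}=-\rho\omega_{\mathbf k}^2\zeta_{\mathbf k},\qquad
\mathcal N_{\mathbf k}=-\frac{\partial U}{\partial\zeta_{-\mathbf k}}=\{\chi,\zeta\}_{\mathbf k}, \tag{3}
$$

with $\chi=-E\Delta^{-2}J$.

The cofactor matrix of a Hessian is divergence-free and has the same Frobenius norm as the Hessian. Hence

$$
|\{a,b\}|\le|\nabla\nabla a|\,|\nabla\nabla b|,\qquad
\{a,b\}=\partial_i\partial_j\left[a\,(\operatorname{cof}\nabla\nabla b)_{ij}\right]. \tag{4}
$$

### B. Formulation of steady states

A *steady state* is a random solution, possibly forced and damped, whose statistics are invariant under translations in space and time. We assume that $\zeta$ and $v$ have finite sixth moments. The kinetic and bending energies of a mode are

$$
\mathcal K_{\mathbf k}=\tfrac12\rho\langle|v_{\mathbf k}|^2\rangle,\qquad
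\mathcal V_{\mathbf k}=\tfrac12\rho\omega_{\mathbf k}^2\langle|\zeta_{\mathbf k}|^2\rangle,
$$

and their azimuthally integrated spectra are $\mathcal K(k)$ and $\mathcal V(k)$. Norms are averages over both the plate and the ensemble, $\|f\|_m^m=\langle L^{-2}\int|f|^m d\mathbf x\rangle$. Note that $\|\nabla\nabla f\|_2=\|\Delta f\|_2$.

The *equilibrium state* is the unforced, undamped steady state with density proportional to $\exp(-L^2H/T)$. It is the fully nonlinear counterpart of the Rayleigh–Jeans state. Its velocity is Gaussian and independent of $\zeta$, and $\mathcal K_{\mathbf k}=T/(2L^2)$. For a large plate, $\mathcal K(k)=Ck$ with $C=T/(4\pi)$, and this $C$ defines $k_*$. The displacement is not Gaussian, and $\mathcal V(k)$ is unknown.

## III. Strategy for locating separation wavenumber

Yokoyama and Takaoka interpret their criterion as a balance between the linear and nonlinear terms of the equation of motion. We take this balance as the definition and measure the nonlinearity of an inertial mode by

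$$
r_{\mathbf k}^2=\frac{\langle|\mathcal N_{\mathbf k}|^2\rangle}{\langle|\mathcal B_{\mathbf k}|^2\rangle}. \tag{5}
$$

Since $\mathcal N_{\mathbf k}=\rho(\ddot\zeta_{\mathbf k}+\omega_{\mathbf k}^2\zeta_{\mathbf k})$, this ratio is the mean of $(\Omega^2/\omega_{\mathbf k}^2-1)^2$ over the normalized frequency spectrum of $\zeta_{\mathbf k}$. It therefore accounts for both the shift and the broadening of the spectral line.

The numerator of Eq. (5) is a sixth-order moment. We reduce its order by using

$$
W_{\mathbf k}^2=\frac{\langle|\dot v_{\mathbf k}|^2\rangle}{\langle|v_{\mathbf k}|^2\rangle}, \tag{6}
$$

the mean-square frequency of the velocity. This frequency replaces the peak frequency measured in Ref. [5]. The use of exact frequency moments goes back to the sum rules for liquids [17].

In equilibrium, $W_{\mathbf k}$ turns out to depend on the bending spectrum alone. That spectrum is then controlled by inequalities instead of being assumed.

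## IV. Nonlinear Frequency

### A. Exact relation to self-nonlinear interactions

Consider an excited inertial mode in any steady state. Because $\langle\zeta_{\mathbf k}^*v_{\mathbf k}\rangle$ is constant in time,

$$
\langle\zeta_{\mathbf k}^*\dot v_{\mathbf k}\rangle=-\langle|v_{\mathbf k}|^2\rangle. \tag{7}
$$

We insert Eqs. (3) and (7) into the identity $|\mathcal N|^2-|\mathcal B|^2=|\mathcal B+\mathcal N|^2-2\operatorname{Re}\mathcal B^*(\mathcal B+\mathcal N)$ and obtain

$$
\langle|\mathcal N_{\mathbf k}|^2\rangle-\langle|\mathcal B_{\mathbf k}|^2\rangle
=\rho^2\langle|v_{\mathbf k}|^2\rangle\left(W_{\mathbf k}^2-2\omega_{\mathbf k}^2\right). \tag{8}
$$

Thus *the nonlinear force exceeds the linear force if and only if $W_{\mathbf k}>\sqrt2\,\omega_{\mathbf k}$*. The balance corresponds to the relative shift $\epsilon=\sqrt2-1$, for which Eq. (1) becomes $k_{\mathrm c}=k_*$.

To evaluate $W_{\mathbf k}$, let $U_{\mathbf{kl}}=\partial^2U/\partial\zeta_{-\mathbf k}\partial\zeta_{\mathbf l}$. No $J_{\mathbf q}$ contains the product $\zeta_{\mathbf k}\zeta_{-\mathbf k}$, so only first derivatives of $J$ contribute to $U_{\mathbf{kk}}$. Therefore

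$$
\delta_{\mathbf k}\equiv\frac{\langle U_{\mathbf{kk}}\rangle}{\rho\omega_{\mathbf k}^2}
=\frac{E}{Dk^4}\sum_{\mathbf p\ne\mathbf k}\frac{|\mathbf k\times\mathbf p|^4}{|\mathbf k-\mathbf p|^4}\langle|\zeta_{\mathbf p}|^2\rangle. \tag{9}
$$

The self-interaction frequency of Ref. [5] is $\omega_{\mathbf k}\sqrt{1+\delta_{\mathbf k}}$.

The constancy of $\langle v_{\mathbf k}^*(\mathcal B_{\mathbf k}+\mathcal N_{\mathbf k})\rangle$ gives

$$
\rho\langle|\dot v_{\mathbf k}|^2\rangle=\rho\omega_{\mathbf k}^2\langle|v_{\mathbf k}|^2\rangle+\sum_{\mathbf l}\langle U_{\mathbf{kl}}v_{\mathbf k}^*v_{\mathbf l}\rangle.
$$

By homogeneity, $\langle v_{\mathbf k}^*v_{\mathbf l}\rangle=0$ for $\mathbf l\ne\mathbf k$. It follows that

$$
W_{\mathbf k}^2=\omega_{\mathbf k}^2(1+\delta_{\mathbf k}+c_{\mathbf k}),\qquad
c_{\mathbf k}=\frac{\sum_{\mathbf l}\left\langle(U_{\mathbf{kl}}-\langle U_{\mathbf{kl}}\rangle)v_{\mathbf k}^*v_{\mathbf l}\right\rangle}{\rho\omega_{\mathbf k}^2\langle|v_{\mathbf k}|^2\rangle}. \tag{10}
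$$

The exact balance condition is $\delta_{\mathbf k}+c_{\mathbf k}=1$. All the interactions dropped in Ref. [5] enter through the covariance $c_{\mathbf k}$. It vanishes whenever the velocity is independent of the displacement, however large and non-Gaussian the displacement may be.

### B. Bounds in forced states

Equation (7) implies $\langle\mathcal B_{\mathbf k}^*\mathcal N_{\mathbf k}\rangle=(\mathcal K_{\mathbf k}/\mathcal V_{\mathbf k}-1)\langle|\mathcal B_{\mathbf k}|^2\rangle$. Applying the Cauchy–Schwarz inequality to this relation and to Eq. (7), we find

$$
\left|\frac{\mathcal K_{\mathbf k}}{\mathcal V_{\mathbf k}}-1\right|\le r_{\mathbf k},\qquad
\frac{\mathcal K_{\mathbf k}}{\mathcal V_{\mathbf k}}\le\frac{W_{\mathbf k}^2}{\omega_{\mathbf k}^2}. \tag{11}
$$

The two spectra therefore cannot separate where $r_{\mathbf k}$ is small. Every inertial mode with $\mathcal K_{\mathbf k}>2\mathcal V_{\mathbf k}$ has $r_{\mathbf k}>1$. A large excess of kinetic energy is indeed observed in the strong turbulence range [6].

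For a bound in the other direction, split $\zeta=\zeta_<+\zeta_>$ at the wavenumber $2K\le\Lambda$. Let $F$ be the largest flatness $\|f\|_4^4/\|f\|_2^4$ among the four fields $\nabla\zeta$, $\nabla\nabla\chi$, $\nabla\nabla\zeta_<$, and $\zeta_>$. As shown in Appendix A, every steady state satisfies

$$
\sum_{K<k\le2K}\langle|\mathcal N_{\mathbf k}|^2\rangle
\le\frac{F^2E^2}{4}\|\nabla\zeta\|_2^4\left(\|\Delta\zeta_<\|_2+4K^2\|\zeta_>\|_2\right)^2. \tag{12}
$$

The norms on the right are determined by $\mathcal V(k)$. Take $\mathcal V(k)=Ck$ on $k_0<k<\Lambda$ and evaluate the sums as integrals, as in Ref. [5]. Then the nonlinear force can dominate the octave $(K,2K]$ only if

$$
K\le1.08\sqrt{F\ln(\Lambda/k_0)}\;k_*. \tag{13}
$$

No assumption on the flux or on $c_{\mathbf k}$ is needed.

No lower bound in terms of $\mathcal V$ alone can hold for all steady states. A plane wave $a\cos(\mathbf k\cdot\mathbf x-\omega_{\mathbf k}t+\varphi)$ has $J=0$ and is an exact solution. Choosing $\varphi$ and $\mathbf k$ at random gives a steady state with any prescribed spectrum and $\mathcal N\equiv0$. A two-sided identification thus requires more information about the state.

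### C. Identification of balance wavenumber in equilibrium

In equilibrium, $c_{\mathbf k}=0$. Put

$$
x_{\mathbf k}=\mathcal V_{\mathbf k}/\mathcal K_{\mathbf k},\qquad n_{\mathbf k}=r_{\mathbf k}^2x_{\mathbf k}.
$$

These are the mean-square linear and nonlinear forces in units of $\rho\omega_{\mathbf k}^2T/L^2$. They satisfy

$$
n_{\mathbf k}-x_{\mathbf k}=\delta_{\mathbf k}-1,\qquad
x_{\mathbf k}\ge\frac1{1+\delta_{\mathbf k}},\qquad
\frac1{L^2}\sum_{\mathbf k}(1-x_{\mathbf k})=\frac{4\langle U\rangle}{T}\ge0. \tag{14}
$$

The first relation is Eq. (8). The second follows from Eq. (11) and is an instance of the classical Bogoliubov inequality [18]. The third is the virial theorem, obtained by summing Eq. (7) and using $\sum_{\mathbf k}\zeta_{\mathbf k}^*\mathcal N_{\mathbf k}=-4U$.

From now on, $\Lambda\ge10k_*$ and $L\to\infty$. All statements hold along every sequence of sizes for which the measure $\mathcal V(k)dk$ converges. Such sequences exist, and isotropy is not assumed (Appendix B). The shell average of $\delta_{\mathbf k}$ converges to

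$$
\delta(k)=\frac{k_*^2}{C}\int_0^\Lambda\frac{\mathcal V(p)\,dp}{\max(k,p)^4}. \tag{15}
$$

The following results are proved in Appendix C. *There is exactly one wavenumber $k_{\mathrm b}$ with $\delta(k_{\mathrm b})=1$. The nonlinear force dominates, $\sum n_{\mathbf k}>\sum x_{\mathbf k}$, in every shell below $k_{\mathrm b}$, and the linear force dominates in every shell above it.* This balance wavenumber obeys

$$
k_{\mathrm b}>0.59\,k_*,\qquad
y+y^2e^{y/2}\ln\frac{\Lambda}{k_{\mathrm b}}\ge1,\quad y=\frac{k_*^2}{k_{\mathrm b}^2}. \tag{16}
$$

In particular,

$$
0.59<\frac{k_{\mathrm b}}{k_*}<
\begin{cases}1.67&\text{for }\Lambda\le10^2k_*,\\[2pt] 2.10&\text{for }\Lambda\le10^6k_*.\end{cases} \tag{17}
$$

Both intervals lie inside the interval that Ref. [5] inferred from forced simulations.

The nonlinearity grows without bound toward small wavenumbers. For $K<k_{\mathrm b}$,

$$
\liminf_{L\to\infty}\frac{\sum_{k\le K}n_{\mathbf k}}{\sum_{k\le K}x_{\mathbf k}}
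\ge1+\frac{k_*^2}{2K^2}\left(1-\frac1{\delta(K)}\right), \tag{18}
$$

and for all $k$,

$$
\delta(k)\,[1+\delta(k)]\ge\frac{k_*^2}{2}\left(\frac1{k^2}-\frac1{\Lambda^2}\right). \tag{19}
$$

Equation (19) also restricts the spectrum. If $\mathcal V(k)=O(k^{1+\eta})$ as $k\to0$ with $\eta>1$, Eq. (15) gives $\delta=o(1/k)$, which contradicts Eq. (19). Hence the anomalous exponent of the bending rigidity satisfies $\eta\le1$. The self-consistent value $\eta=1$ of Ref. [13] is therefore a rigorous upper bound, compatible with the estimate $\eta\approx0.82$ of Ref. [16].

### D. Agreement with separation of spectra

The upper bound in Eq. (16) grows slowly with the cutoff, and it does not show that the spectra separate. Both points are settled in Appendices D and E.

*There is a numerical constant $A$, independent of the cutoff, the temperature, and the material, such that*

$$
0.59\,k_*<k_{\mathrm b}\le Ak_*, \tag{20}
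$$

$$
\int_{k_*}^{\Lambda}\left|\mathcal K(k)-\mathcal V(k)-\frac{Ck_*^2}{k}\right|dk\le ACk_*^2, \tag{21}
$$

*and, for $k_*\le k\le\Lambda$,*

$$
\left|\delta(k)-\frac{k_*^2}{k^2}+\frac{k_*^2}{2\Lambda^2}+\frac{k_*^4}{k^4}\ln\frac{k}{k_*}\right|\le A\frac{k_*^4}{k^4}. \tag{22}
$$

The integral in Eq. (21) means total variation if the limiting spectrum has a singular part. We have not evaluated $A$.

The term $Ck_*^2/k$ is the one predicted by first-order perturbation theory [13,15]. The new content of Eq. (21) is the error bound. The predicted term contributes the same amount in each octave, whereas the error summed over all octaves is bounded, despite the coupling to the strongly nonlinear range.

The proof also gives the relative gap between the spectra below a wavenumber $K\ge k_*$:

$$
\frac{\int_0^K(\mathcal K-\mathcal V)\,dk}{\int_0^K\mathcal K\,dk}
=\frac{2k_*^2}{K^2}\left[\ln\frac K{k_*}+O(1)\right]. \tag{23}
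$$

For large cutoffs, this gap exceeds a positive numerical constant at a fixed multiple of $k_*$, and it vanishes as $K/k_*\to\infty$. With Eq. (20), this proves that the spectra separate on the scale at which the forces balance.

Finally, define $k_{\mathrm c}$ for a general tolerance $\epsilon$ by requiring the shell average of $W_{\mathbf k}^2/\omega_{\mathbf k}^2$ to equal $(1+\epsilon)^2$. This means $\delta(k_{\mathrm c})=\tau\equiv\epsilon(\epsilon+2)$. Let $\tau\to0$ with $\Lambda\ge k_*/\tau$. Equation (19) shows that $k_{\mathrm c}/k_*\to\infty$, and inversion of Eq. (22) yields

$$
k_{\mathrm c}^2=k_*^2\left[\frac1{\epsilon(\epsilon+2)}-\frac12\ln\frac1{\epsilon(\epsilon+2)}+O(1)\right]. \tag{24}
$$

In equilibrium, Eq. (1) is thus the exact leading term for small $\epsilon$, and it overestimates $k_{\mathrm c}^2$ by a logarithmic term.

## V. Conclusion

We have located the boundary between weakly and strongly nonlinear elastic waves with all interactions retained. In any steady state, the forces balance at the relative frequency shift $\sqrt2-1$, and the self-interaction formula for the mean-square frequency is exact up to one covariance.

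In equilibrium that covariance vanishes. The balance wavenumber is then unique, is comparable with $k_*$ uniformly in the cutoff, and marks the scale on which the kinetic and bending spectra separate.

For states with an energy flux, our results are the identities (8) and (10) and the bounds (11)–(13). We have not proved a two-sided estimate in terms of $k_*$ for these states, nor derived their strong turbulence spectrum. Equation (10) reduces the first problem to an estimate of $c_{\mathbf k}$, which can be measured from instantaneous fields.

## Appendix A: Nonlinear force and flatness

We apply the first relation of Eq. (4) to $\{\zeta_<,\chi\}$ and the second to $\{\zeta_>,\chi\}$. Parseval's identity and Hölder's inequality give

$$
\Big(\sum_{K<k\le2K}\langle|\mathcal N_{\mathbf k}|^2\rangle\Big)^{1/2}
\le\|\nabla\nabla\chi\|_4\left(\|\nabla\nabla\zeta_<\|_4+4K^2\|\zeta_>\|_4\right).
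$$

Each norm on the right is at most $F^{1/4}$ times the corresponding quadratic norm.

The identity $2J=2\partial_x\partial_y(\zeta_x\zeta_y)-\partial_x^2(\zeta_y^2)-\partial_y^2(\zeta_x^2)$ implies $|J_{\mathbf q}|\le\frac12q^2|(\nabla\zeta\otimes\nabla\zeta)_{\mathbf q}|$. Hence

$$
\|\nabla\nabla\chi\|_2\le\tfrac12E\|\nabla\zeta\|_4^2\le\tfrac12EF^{1/2}\|\nabla\zeta\|_2^2,
$$

and Eq. (12) follows.

For $\mathcal V=Ck$, put $\ell=\ln(\Lambda/k_0)$. Then $\|\nabla\zeta\|_2^2=2C\ell/D$, and each term in the parentheses of Eq. (12) is at most $2K\sqrt{C/D}$. The sum of $\langle|\mathcal B_{\mathbf k}|^2\rangle$ over the octave is $21DCK^6$. The ratio of the two sums is therefore at most $(256/189)F^2\ell^2k_*^4/K^4$, which gives Eq. (13).

## Appendix B: Limit of large plate

In the remaining appendices, units are chosen so that $k_*=1$, and $\zeta$ is divided by $\sqrt{T/D}$. The coupling constant is then $g=ET/D^2=16\pi/3$, and $\langle|\zeta_{\mathbf k}|^2\rangle=x_{\mathbf k}/(L^2k^4)$. Equation (9) becomes

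$$
\delta_{\mathbf k}=\frac g{L^2}\sum_{\mathbf p}\phi(\mathbf k,\mathbf p)x_{\mathbf p},\qquad
\phi=\frac{\sin^4\theta}{|\mathbf k-\mathbf p|^4}\le\frac1{\max(k,p)^4}. \tag{B1}
$$

Here $\theta$ is the angle between $\mathbf k$ and $\mathbf p$, and $\phi(\mathbf k,\mathbf k)=0$. The inequality follows from $|\mathbf k\times\mathbf p|\le\min(k,p)|\mathbf k-\mathbf p|$. The angular mean of $\phi$ is $\frac38\max(k,p)^{-4}$ [5].

Define $X_L(K)=2\pi L^{-2}\sum_{k\le K}x_{\mathbf k}$. The virial relation in Eq. (14) bounds $X_L(\Lambda)$ uniformly in $L$. Every sequence of sizes therefore has a subsequence on which $dX_L$ converges weakly to a measure $dX$ on $[0,\Lambda]$. We have $\mathcal V\,dk=C\,dX$, and we denote the mass of $[0,K]$ by $X(K)$.

On an annulus $0<K_1<k\le K_2$, the Riemann sums of $\phi$ over $\mathbf k$ converge uniformly in $\mathbf p$. Indeed, $\phi$ is bounded there, and it is uniformly Lipschitz in $\mathbf k$ outside a disk of any fixed radius centered at $\mathbf p$. Consequently

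$$
\frac{2\pi}{L^2}\sum_{K_1<k\le K_2}\delta_{\mathbf k}\to\int_{K_1}^{K_2}\delta(k)\,k\,dk,\qquad
\delta(k)=\int\frac{dX(p)}{\max(k,p)^4},
$$

which is Eq. (15). The function $\delta$ is continuous and nonincreasing, while $k^4\delta$ is nondecreasing.

Let $M(K)=K^2/2-X(K)$ and $u=\langle U\rangle/T$. In the limit, the three relations (14) give

$$
dN\equiv\delta\,k\,dk-dM\ge0,\qquad
dX\ge\frac{k\,dk}{1+\delta},\qquad
M(\Lambda)=\lim8\pi u\ge0. \tag{B2}
$$

Here $dN$ is the limiting distribution of $2\pi L^{-2}n_{\mathbf k}$ on $(0,\Lambda]$. The second relation is obtained by applying Jensen's inequality on thin annuli.

Integration by parts in the expression for $\delta$ gives

$$
\delta(k)=\frac1{k^2}-\frac1{2\Lambda^2}-\frac{M(\Lambda)}{\Lambda^4}-4\int_k^\Lambda\frac{M(p)}{p^5}\,dp. \tag{B3}
$$

## Appendix C: Explicit bounds on balance wavenumber

*Lower bound.* Suppose that $\delta(k)\le1$. The two monotonicity properties imply $\delta(p)\le1$ for $p>k$ and $\delta(p)\le k^4/p^4$ for $p<k$. By the second relation of Eq. (B2),

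$$
1\ge\delta(k)\ge\frac1{k^4}\int_0^k\frac{p\,dp}{1+k^4/p^4}+\frac12\int_k^\Lambda\frac{dp}{p^3}
=\frac{6-\pi}{8k^2}-\frac1{4\Lambda^2}.
$$

For $\Lambda\ge10$, this forces $k>0.59$.

*Existence and uniqueness.* We have just shown that $\delta(0.59)>1$, while $\delta(\Lambda)=X(\Lambda)/\Lambda^4\le1/(2\Lambda^2)<1$. Since $X(k)>0$ for all $k>0$, the function $\delta$ is strictly decreasing. Thus $k_{\mathrm b}$ exists and is unique. The statement about shells follows from the first relation of Eq. (14).

*Upper bound.* Let $I(k)=\int_k^\Lambda\delta(p)\,p\,dp$. The first and third relations of Eq. (B2) give $M(p)\ge-I(p)\ge-I(k)$ for $p\ge k$. Equation (B3) then yields

$$
\delta(k)\le k^{-2}+k^{-4}I(k),\qquad\text{so that}\qquad -I'\le k^{-1}+k^{-3}I.
$$

Since $I(\Lambda)=0$, Gronwall's inequality gives $I(k)\le e^{1/(2k^2)}\ln(\Lambda/k)$. Hence

$$
\delta(k)\le k^{-2}+k^{-4}e^{1/(2k^2)}\ln(\Lambda/k).
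$$

This proves Eq. (16). The right-hand side is below $0.99$ at $(k,\Lambda)=(1.67,10^2)$ and at $(2.10,10^6)$, which proves Eq. (17).

*Small wavenumbers.* Equation (19) follows from

$$
\delta(k)\ge\int_k^\Lambda\frac{dX}{p^4}\ge\frac1{1+\delta(k)}\int_k^\Lambda\frac{dp}{p^3}.
$$

Because $\delta_{\mathbf k}\ge0$, we also have

$$
\liminf\frac{2\pi}{L^2}\sum_{k\le K}(n_{\mathbf k}-x_{\mathbf k})
\ge\int_0^K(\delta-1)\,k\,dk\ge\frac{K^2}2[\delta(K)-1].
$$

Together with $\limsup X_L(K)\le X(K)\le K^4\delta(K)$, this gives Eq. (18).

## Appendix D: Stretching energy and distance from Gaussian state

Below, $A$ denotes numerical constants that may change from line to line. We prove that, for every $\Lambda\ge10$ and all sufficiently large $L$,

$$
|8\pi u-\ln\Lambda|\le A,\qquad
\frac1{L^2}\sum_{\mathbf k}\left(\sqrt{x_{\mathbf k}}-1\right)^2\le A. \tag{D1}
$$

We write the interacting field as a Gaussian field plus a correction controlled by entropy. This idea is taken from the variational method of Barashkov and Gubinelli [19], which has also been applied to the Aviles–Giga energy on a torus [20]. Our quartic energy vanishes on developable shapes and so does not control a quartic norm of the correction. We avoid that norm by a truncation on each scale.

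The lattice sums below are bounded by dyadic summation of $L^{-2}\#\{0<k\le R\}\le AR^2$, which holds for all $L$ and $R$.

### 1. Entropy bound

Let $\gamma$ be the Gaussian law of the displacement with $x_{\mathbf k}\equiv1$. Let $L^2S$ be the relative entropy of the equilibrium law with respect to $\gamma$. By the Gibbs variational principle, the equilibrium law minimizes $S+u$.

For a homogeneous Gaussian trial law with spectrum $x'_{\mathbf k}$,

$$
S'=\frac1{2L^2}\sum_{\mathbf k}(x'_{\mathbf k}-1-\ln x'_{\mathbf k}),\qquad
u'=\frac g{4L^4}\sum_{\mathbf k,\mathbf p}\phi\,x'_{\mathbf k}x'_{\mathbf p}.
$$

Choose $x'_{\mathbf k}=\min(1,k^2)$. Then $8\pi S'\to1/2$ and

$$
8\pi u'\to\iint\frac{x'_kx'_p\,kp\,dk\,dp}{\max(k,p)^4}\le\int_0^\Lambda x'_k\frac{dk}k=\frac12+\ln\Lambda.
$$

Talagrand's inequality [21] states that any law on $\mathbb R^n$ can be coupled to the standard Gaussian so that their mean-square distance is at most twice the relative entropy. Here the squared Euclidean norm is $\int|\Delta\zeta|^2d\mathbf x$. We can thus write $\zeta=Z+Y$, where $Z$ has the law $\gamma$ and $b^2\equiv\|\Delta Y\|_2^2\le2S$. No independence of $Y$ and $Z$ is assumed. For large $L$,

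$$
4\pi b^2+8\pi u\le\ln\Lambda+2. \tag{D2}
$$

### 2. Decomposition into scales

For $s>0$, define

$$
f_s=\tfrac12s\,e^{s\Delta}\{\zeta,\zeta\},\qquad G_s=\tfrac12s\,e^{s\Delta}\{Z,Z\}.
$$

Since $\int_0^\infty se^{-2sq^2}ds=1/(4q^4)$,

$$
u=2g\int_0^\infty\|f_s\|_2^2\,\frac{ds}s. \tag{D3}
$$

With $\mathbf q=\mathbf k-\mathbf p$, Wick's theorem gives

$$
\|G_s\|_2^2=\frac{s^2}{2L^4}\sum_{\mathbf k,\mathbf p}e^{-2sq^2}\sin^4\theta
\le\frac{As^2}{L^2}\sum_{\mathbf q\ne0}q^2e^{-2sq^2}\le A, \tag{D4}
$$

where we used $\sin^4\theta\le\min(1,q^4/k^4)$. At each point, $G_s$ is a centered quadratic form in Gaussian variables, and its law does not depend on the point. Thus $\|G_s\|_4^4\le15\|G_s\|_2^4\le A$.

Integrating the equality in Eq. (D4), we find

$$
2g\int_0^1\|G_s\|_2^2\,\frac{ds}s=\frac g{4L^4}\sum_{\mathbf k,\mathbf p}\phi\left[1-(1+2q^2)e^{-2q^2}\right].
$$

All terms are nonnegative, so we may retain only those with $k>1$. The exponential part is then at most $A$, because $\phi\le k^{-4}$. The other part converges to $(8\pi)^{-1}\int_1^\Lambda[k^{-2}-1/(2\Lambda^2)]\,k\,dk$. For large $L$, therefore,

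$$
16\pi g\int_0^1\|G_s\|_2^2\,\frac{ds}s\ge\ln\Lambda-A. \tag{D5}
$$

### 3. Comparison on each scale

Split $Z=Z_<+Z_>$ at $k=s^{-1/2}$. Then $\|\Delta Z_<\|_2\le As^{-1/2}$ and $\|Z_>\|_2\le As^{1/2}$, and

$$
f_s-G_s=s\,e^{s\Delta}\left(\{Z_<,Y\}+\{Z_>,Y\}+\tfrac12\{Y,Y\}\right).
$$

On $L^1$, the operator $e^{s\Delta}$ has norm one, and $\partial_i\partial_je^{s\Delta}$ has norm at most $A/s$. These bounds do not depend on the period, because the periodic kernels are periodizations of the planar ones.

We use the second relation of Eq. (4) for $\{Z_>,Y\}$ and the first relation for the other two terms. The Cauchy–Schwarz inequality gives

$$
\|f_s-G_s\|_1\le A\left(\sqrt s\,b+sb^2\right). \tag{D6}
$$

Let $\hat G$ be $G_s$ clipped to the interval $[-R,R]$. Pointwise,

$$
\begin{aligned}
f_s^2&\ge2\hat Gf_s-\hat G^2
=G_s^2-(G_s-\hat G)^2+2\hat G(f_s-G_s)\\
&\ge G_s^2-\frac{G_s^4}{R^2}-2R|f_s-G_s|.
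\end{aligned}
$$

Averaging and optimizing over $R$, we obtain

$$
\|f_s\|_2^2\ge\|G_s\|_2^2-A\|f_s-G_s\|_1^{2/3}. \tag{D7}
$$

### 4. Summation over scales

Restrict the integral in Eq. (D3) to $s\le s_0=1/(1+b^2)$. By Eq. (D6), the error in Eq. (D7) contributes at most

$$
A\int_0^{s_0}(sb^2)^{1/3}\frac{ds}s\le A.
$$

By Eq. (D4), the range $s_0<s<1$ contributes at most $A\ln(1+b^2)$ to Eq. (D5). Hence

$$
8\pi u\ge\ln\Lambda-A-A\ln(1+b^2). \tag{D8}
$$

Equations (D2) and (D8) imply $b^2\le A+A\ln(1+b^2)$, so that $b\le A$. The same two equations now give the first bound in Eq. (D1).

The triangle inequality for each mode gives $(\sqrt{x_{\mathbf k}}-1)^2\le L^2k^4\langle|Y_{\mathbf k}|^2\rangle$. The second expression in Eq. (D1) is therefore at most $b^2$, which completes the proof.

## Appendix E: Bending spectrum and frequency

We have $|1-x|\le2|\sqrt x-1|+(\sqrt x-1)^2$. Equation (D1) and the Cauchy–Schwarz inequality therefore give $|M(K)|\le AK$ for $1\le K\le\Lambda$. By Eq. (B3),

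$$
\left|\delta(k)-\frac1{k^2}+\frac1{2\Lambda^2}\right|\le\frac A{k^3}\qquad(1\le k\le\Lambda).
$$

This proves Eq. (20). It also gives

$$
\int_1^\Lambda\left|\delta(k)-k^{-2}\right|k\,dk\le A. \tag{E1}
$$

Equations (B2) and (D1) give $M(\Lambda)=\ln\Lambda+O(1)$. The logarithms thus cancel in the total mass of the nonnegative measure $dN$:

$$
\int_{(1,\Lambda]}dN=\int_1^\Lambda\delta\,k\,dk-M(\Lambda)+M(1)\le A. \tag{E2}
$$

Now

$$
dM-\frac{dk}k=(\delta-k^{-2})\,k\,dk-dN.
$$

By Eqs. (E1) and (E2), this measure has total variation at most $A$ on $(1,\Lambda]$. Since $(\mathcal K-\mathcal V)\,dk=C\,dM$, this is Eq. (21).

In particular, $M(K)=\ln K+O(1)$ uniformly for $1\le K\le\Lambda$, which is Eq. (23). We substitute this into Eq. (B3) and use

$$
\frac{\ln\Lambda}{\Lambda^4}+4\int_k^\Lambda\frac{\ln p}{p^5}\,dp=\frac{\ln k}{k^4}+\int_k^\Lambda\frac{dp}{p^5}.
$$

The result is Eq. (22).
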